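\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{assumption}{Assumption}
\def\P{\mathrm{P}}
\def\E{\mathrm{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\darrow}{\to_{\rm d}}
\allowdisplaybreaks

\begin{document}

\title[Customer impatience under unobserved balking]{Estimating customer impatience under unobserved balking: consistency in every model, and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a multi-server queue with Poisson arrivals in which a customer balks, without being recorded, if the announced delay exceeds her patience. The task is to estimate the potential arrival rate and the patience distribution from the $n$ customers who joined. Inoue, Ravner and Mandjes proved that the maximum likelihood estimator (MLE) is consistent and asymptotically normal for a stationary queue and a regular compact parametric family.

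We show that, in a stable queue, the MLE over any family containing the truth is strongly consistent, with no condition on the family, the patience distribution or the initial state. Over the family of all distributions the MLE is explicit. It is consistent whenever the waiting times do not tend to infinity, and otherwise no estimator is. In a stable queue it attains the minimax rate $n^{-1/3}$ and has a Chernoff limit. In parametric families, differentiability in quadratic mean suffices for efficient estimation. We show by example that it does not suffice for the MLE itself, and we give a mean-square Lipschitz condition under which it does.
\end{abstract}

\maketitle

\section{Introduction}

A customer who is told the delay ahead, finds it too long and walks away leaves no trace in the records of a service system. To set capacity or prices, the operator nevertheless needs to know how many such customers there are and how long they would have been prepared to wait.

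Inoue, Ravner and Mandjes \cite{IRM} studied this question for the M/G/$s$\,+\,$H$ queue. Potential customers arrive at rate $\lambda$ and have a patience level $Y$ with distribution function $H$. When the virtual waiting time is $x$, customers therefore join at rate
\[
r(x)=\lambda\,\P(Y\geqslant x).
\]
This gives an explicit likelihood for the joining customers. The main results of \cite{IRM}, its Theorems 1 and 2, are that the resulting MLE is strongly consistent and asymptotically normal. Consistency is proved for a compact finite-dimensional family, a stationary start, a condition comparing the tails within the family, and an equicontinuous set of distribution functions. Normality requires in addition two derivatives in the parameter. Nonparametric estimation is raised there as a direction for further research.

In this paper we determine how far these hypotheses can be removed. The virtual waiting time decreases at unit speed, so the time it spends near a level is given by the number of downcrossings of that level. Moreover, $r$ is monotone, so the likelihood depends on the data only through counts and occupation times of intervals. These can be controlled by martingale inequalities that need neither stationarity nor mixing.

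\subsection{Contributions}
Throughout, the service requirements are only assumed to have a finite positive mean, and the initial state is arbitrary.
\begin{itemize}
\item[$\circ$] In a stable queue the MLE over an \emph{arbitrary} family containing the truth is strongly consistent, at rate $(\log n/n)^{1/3}$ or faster (Theorem \ref{thm:cons}). None of the assumptions (A1)--(A5) of \cite{IRM} is used. The theorem follows from a finite-sample inequality with an absolute constant, which also holds for unstable queues.
\item[$\circ$] In a parametric family, differentiability in quadratic mean gives local asymptotic normality and an explicit efficient estimator. The MLE itself is asymptotically normal and efficient under an additional Lipschitz condition, and can fail to be so without it (Theorem \ref{thm:par}).
\item[$\circ$] The MLE over all pairs $(\lambda,H)$ has a closed form and no tuning parameter. It is strongly consistent exactly when consistent estimation is possible at all (Theorem \ref{thm:np}).
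\item[$\circ$] In a stable queue this estimator converges at rate $n^{-1/3}$, with no logarithmic loss, and we identify its limit distribution (Theorem \ref{thm:rate}). No estimator has a better rate (Theorem \ref{thm:lower}).
\end{itemize}

\subsection{Related literature}
The approach of \cite{IRM} has been extended by Bodas, Mandjes and Ravner \cite{BMR} to periodic arrival rates and general delay announcements. They replace the stationary start by a decomposition into regeneration cycles, a device that we also use. Podorojnyi and Ravner \cite{PR} treat balking based on the queue length. Both papers are parametric and impose regularity conditions on the family. Nonparametric results for queues such as \cite{JK,Rav} concern the service-time distribution in models without balking; \cite{JK} also dispenses with stability.

The function $r$ is a multiplicative intensity in the sense of Aalen \cite{Aal}, and it plays the part of the jump rate of a piecewise deterministic process. Kernel and projection estimators of such rates are studied in \cite{AM,KS} under ergodicity and smoothness conditions. Van de Geer \cite{vdG} obtained Hellinger rates for the MLE in counting process models under entropy conditions. Proposition \ref{prop} below is a bound of that kind, with a direct proof that needs no condition on the occupation measure.

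Our nonparametric estimator is of Grenander type \cite{Gre}. For independent data the cube-root behaviour of such estimators is classical \cite{Bir,Dur,HW,Rao}, and \cite{WC} gives a general theory. We use Groeneboom's switch relation \cite{Gro}. The population version of the ratio that the estimator isotonizes appears in the concluding section of \cite{IRM}. In the parametric part we use Le Cam's discretization method \cite{LY} and Ossiander's chaining argument \cite{Oss}, of which martingale versions are given in \cite{Nis,vdG}.

\subsection{Paper organization}
Section \ref{sec:model} describes the model and states the preliminary lemmas. Sections \ref{sec:any}, \ref{sec:par} and \ref{sec:np} treat arbitrary families, parametric families and the family of all distributions, respectively. Section \ref{sec:conc} contains concluding remarks. The lemmas are proved in the appendix.

\section{Model and preliminaries}\label{sec:model}

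\subsection*{Model description}
There are $s$ servers, working in order of arrival. Potential customers arrive according to a Poisson process with rate $\lambda$. Each has a service requirement $B\sim G$, with $0<\E B<\infty$, and a patience level $Y\in[0,\infty]$. All these quantities are independent. Let $V(t)$ be the virtual waiting time. A customer arriving at time $t$ joins if and only if $Y\geqslant V(t-)$. The state at time $0$ is fixed and arbitrary; a random initial state is handled by conditioning.

The pairs $(\lambda,H)$ correspond one-to-one to the set $\R$ of non-increasing left-continuous functions $r:[0,\infty)\to[0,\infty)$ with $r(0)>0$. The true function is $r_0$. We put $\lambda_0=r_0(0)$ and $x^*=\sup\{x:r_0(x)>0\}$. We write $r_n\Rightarrow r_0$ if $r_n(x)\to r_0(x)$ at $x=0$ and at each continuity point of $r_0$. This says that the arrival rates converge and that the patience distributions converge weakly on $[0,\infty]$.

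Let $T_0=0$, and let $T_1<T_2<\cdots$ be the epochs at which customers join. Write $B_i$ for their service requirements, $W_i=V(T_i-)$ and $U_i=V(T_i)$. As in \cite{IRM}, the path of $V$ up to $T_n$ is recovered from arrival and departure records. Between the $T_i$ it decreases at unit rate until it reaches $0$. We use two features of the service discipline. First, $0\leqslant U_i-W_i\leqslant B_i$. Second, any $s$ consecutive joining customers with service requirements at least $b$ raise $t+V(t)$, the first epoch at which a server is free, by at least $b$.

\subsection*{Likelihood}
Let $N_n=\sum_{i\leqslant n}\delta_{W_i}$, and let $\mu_n$ be the occupation measure of $V$ on $[0,T_n]$. Then
\[
\mu_n=I_n\delta_0+D_n(x)\dd x,\qquad D_n(x):=\#\{i\leqslant n:W_i<x\leqslant U_{i-1}\},
\]
where $I_n$ is the time spent at level $0$. Note that $D_n(x)\leqslant N_n[0,x)\leqslant n$. Writing $\nu(f)=\int f\dd\nu$, the log-likelihood of \cite{IRM} becomes
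\[
\ell_n(r)=N_n(\log r)-\mu_n(r).
\]
The service requirement of a joining customer is independent of the past. Hence $\ell_n$ is also, up to a term free of $r$, the full log-likelihood of $(T_i,B_i)_{i\leqslant n}$.

Put $\Lambda_n=r_0\mu_n$ and $M_n=N_n-\Lambda_n$. The joining process has intensity $r_0(V(t-))$, which has three standard consequences \cite[Ch.~II]{ABGK}.
\begin{enumerate}
\item[(M1)] If $r_0e^f$ is bounded, then $\exp(N_n(f)-\Lambda_n(e^f-1))$ is a supermartingale started at $1$. For $|f|\leqslant1$, so is $\exp(M_n(f)-\Lambda_n(f^2))$.
\item[(M2)] $\E\Lambda_n(1)=n$. If $f\geqslant0$ and $\Lambda_n(f)\leqslant a$ on an event $\Omega$, then $\E[N_n(f);\Omega]\leqslant a$, by optional stopping when the compensator reaches $a$.
\item[(M3)] (Rebolledo's theorem.) Let $f_n$ be deterministic and vector-valued. Suppose that, in probability, $\Lambda_n(f_nf_n^\top)\to\Sigma$ and $\Lambda_n(|f_n|^2\one\{|f_n|>\epsilon\})\to0$ for each $\epsilon>0$. Then $M_n(f_n)\darrow{\rm N}(0,\Sigma)$.
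\end{enumerate}
The letters $c,C$ denote positive constants that may change from line to line. Constants in almost sure $O(\cdot)$ bounds may be random. Possibly non-measurable suprema are understood through measurable majorants.

The first three lemmas do not require stability.

\begin{lemma}\label{lem:sweep}
Let $r_0(K)>0$. There is $c>0$ such that, almost surely on $\{N_n[0,K]\to\infty\}$, for all large $n$ both $I_n$ and $\inf_{0<x\leqslant K}D_n(x)$ are at least $cN_n[0,K]$.
\end{lemma}

\begin{lemma}\label{lem:int}
Let $\delta\in(0,1)$ and $L_n(y):=\log\big((N_n[0,y]+2)(\lambda_0y+2)/\delta\big)$. With probability at least $1-\delta$, for all $n$, all $y\geqslant0$ and all intervals $J\subset[0,y]$,
\[
|M_n(J)|\leqslant C\big(\sqrt{\Lambda_n(J)L_n(y)}+L_n(y)\big),
\]
where $C$ is an absolute constant.
\end{lemma}

Both $N_n$ and $\mu_n$ live on $[0,U_n^*]$, where $U_n^*:=\max_{i<n}U_i$. The bound therefore holds for all intervals with $L_n:=L_n(U_n^*)$. Almost surely it holds for some random $\delta>0$. Since $U_n^*\leqslant U_0+\sum_{i<n}B_i=O(n)$, we then have $L_n=O(\log n)$.

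\begin{lemma}\label{lem:four}
If $J_0\subset(0,\infty)$ is a bounded interval with $a:=n\lambda_0|J_0|\geqslant1$, then $\E\sup_{J}M_n(J)^4\leqslant Ca^2$, where $J$ ranges over the subintervals of $J_0$.
\end{lemma}

\subsection*{Stationary behaviour}
The stability condition, which is a standing assumption in \cite{IRM} (see also \cite{BBH}), reads
\begin{equation}\label{S}\tag{S}
r_0(\infty)\,\E B<s.
\end{equation}
It is automatic if $Y$ is finite. Let $\mathscr M$ be the set of non-negative Borel functions that are non-increasing on $(x^*,\infty)$; this is no restriction if $x^*=\infty$.

\begin{lemma}\label{lem:erg}
Under \eqref{S} there is a finite measure $\mu=\mu\{0\}\delta_0+m(x)\dd x$, with $\mu\{0\}>0$ and $m\leqslant1$ of bounded variation, that has the following properties.
\begin{enumerate}
\item[(a)] Almost surely, $T_n/n\to\mu(1)$, $I_n/n\to\mu\{0\}$ and $\sup_{x>0}|D_n(x)/n-m(x)|\to0$.
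\item[(b)] There is $x^{**}$, larger than $x^*$ or infinite, such that $\inf_{(0,K]}m>0$ for each $K<x^{**}$. For every $K<\infty$ and $f\in\mathscr M$,
\[
f(0)+\int_0^Kf\dd x\leqslant C_K\mu(f).
\]
Almost surely, for large $n$, the same holds for all $f\in\mathscr M$ with $\mu_n/n$ in place of $\mu$.
\item[(c)] If $f\in\mathscr M$, then almost surely $\mu_n(f)/n\to\mu(f)$ and $N_n(f)/n\to\mu(r_0f)$. For deterministic $f_n\in\mathscr M$ we have $\mu_n(f_n)=O_\P(n\mu(f_n))$.
\end{enumerate}
\end{lemma}

Thus $r_0\mu$ is the stationary waiting-time distribution of a joining customer.

\section{Estimation in an arbitrary family}\label{sec:any}

Define
\[
\mathscr C_n:=\{r\in\R:\ell_n(r)\geqslant\ell_n(r_0)-n^{1/3}\}.
\]
Every exact or approximate MLE over a subset of $\R$ containing $r_0$ belongs to $\mathscr C_n$.

\begin{theorem}\label{thm:cons}
Under \eqref{S}, almost surely, for every $K<\infty$,
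\[
\sup_{r\in\mathscr C_n}\Big\{\big(\sqrt{r(0)}-\sqrt{\lambda_0}\big)^2+\int_0^K\big(\sqrt r-\sqrt{r_0}\big)^2\dd x\Big\}=O\Big(\Big(\frac{\log n}n\Big)^{2/3}\Big).
\]
In particular, the MLE $\hat r_n$ over any family containing $r_0$ satisfies $\hat r_n\Rightarrow r_0$ almost surely.
\end{theorem}

The patience distribution may have atoms, bounded support, a heavy tail or mass at infinity. The family need not be compact, and no upper bound on $\lambda$ is required. The theorem rests on the following inequality, in which $d_n^2(r):=\mu_n((\sqrt r-\sqrt{r_0})^2)$.

\begin{proposition}\label{prop}
There is an absolute constant $C$ such that, whether or not \eqref{S} holds, with probability at least $1-2\delta$, for all $n$ and all $r\in\R$,
\[
\ell_n(r)-\ell_n(r_0)\leqslant-\tfrac14d_n^2(r)+C\Big((\lambda_0T_n)^{1/3}L_n^{2/3}+L_n+L_n\log^+\frac{r(0)}{\lambda_0}\Big).
\]
\end{proposition}

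\begin{proof}
Rescale time so that $\lambda_0=1$. On the event of Lemma \ref{lem:int}, for all intervals $J$ and all $\eta\in(0,1]$,
\begin{equation}\label{eq:eta}
|M_n(J)|\leqslant\tfrac\eta2\Lambda_n(J)+CL_n/\eta.
\end{equation}
By (M1) and the maximal inequality for non-negative supermartingales, outside a further event of probability at most $\delta$ we have, for all $n,q\in\mathbb N$ and $\Delta=1/q$,
\begin{equation}\label{eq:tail}
N_n\big(\log^+(\Delta^2/r_0)\big)\leqslant\Delta^2T_n+\log(2q^2/\delta)\leqslant\Delta^2T_n+CL_n/\Delta.
\end{equation}

Fix $r$ and $\Delta=1/q$, and let $\tilde r=\max\{r,\min\{r_0,\Delta^2\}\}\in\R$. Since $r\leqslant\tilde r\leqslant r+\Delta^2$,
\[
\ell_n(r)+\tfrac14d_n^2(r)\leqslant\ell_n(\tilde r)+\tfrac12d_n^2(\tilde r)+\tfrac32\Delta^2T_n.
\]
Write $\xi=\sqrt{\tilde r}$ and $\xi_0=\sqrt{r_0}$. By monotonicity the sets $J_w^+=\{\xi_0\leqslant w<\xi\}$ and $J_w^-=\{\xi\leqslant w<\xi_0\}$ are intervals. We have
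\[
\log\frac{\tilde r}{r_0}=\int_{\xi_0}^\xi\frac2w\dd w,\qquad\tilde r-r_0-\tfrac12(\xi-\xi_0)^2=\int_{\xi_0}^\xi(w+\xi_0)\dd w.
\]
Therefore $\ell_n(\tilde r)-\ell_n(r_0)+\frac12d_n^2(\tilde r)=\int_0^\infty(\Gamma_w^++\Gamma_w^-)\dd w$, where
\[
\Gamma_w^\pm:=\pm\Big(\frac2wN_n(J_w^\pm)-\int_{J_w^\pm}(w+\xi_0)\dd\mu_n\Big).
\]
With $z=\xi_0/w$, inequality \eqref{eq:eta} gives
\begin{equation}\label{eq:Gamma}
\Gamma_w^\pm\leqslant\frac{2CL_n}{\eta w}+w\int_{J_w^\pm}\big(\eta z^2-|z-1|(2z+1)\big)\dd\mu_n.
\end{equation}
We distinguish three ranges of $w$.

For $w<\Delta$ the set $J_w^-$ is empty, and $\int_0^\Delta\Gamma_w^+\dd w$ is at most the left side of \eqref{eq:tail}.

For $\Delta\leqslant w\leqslant2$ take $\eta=\Delta/w$. The integrand in \eqref{eq:Gamma} is non-positive when $|z-1|\geqslant\eta$, and is at most $4\eta$ otherwise. Hence
\[
\Gamma_w^\pm\leqslant2CL_n/\Delta+4\Delta\,\mu_n\{|\xi_0-w|<\Delta\}.
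\]
The integral of this over $w\in[\Delta,2]$ is at most $4CL_n/\Delta+8\Delta^2T_n$.

For $w>2$ take $\eta=1$. Now $J_w^-$ is empty, and so is $J_w^+$ unless $w^2<r(0)$. As $z\leqslant\frac12$, the integrand is negative. This range contributes at most $CL_n\log^+r(0)$.

The total is at most $C(T_n/q^2+qL_n+L_n\log^+r(0))$. Choose $q=\lceil(T_n/L_n)^{1/3}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
Almost surely Proposition \ref{prop} holds for some $\delta>0$, with $L_n=O(\log n)$ and $T_n=O(n)$. Also
\[
\log^+\frac{r(0)}{\lambda_0}\leqslant1+\Big(\sqrt{r(0)/\lambda_0}-1\Big)^2\leqslant1+\frac{d_n^2(r)}{\lambda_0I_n}.
\]
Since $L_n/I_n\to0$, it follows that $\sup_{r\in\mathscr C_n}d_n^2(r)=O(n^{1/3}\log^{2/3}n)$. Apply Lemma \ref{lem:erg}(b) to $(\sqrt r-\sqrt{r_0})^2\in\mathscr M$. For monotone functions, local convergence in $L^2$ implies convergence at continuity points.
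\end{proof}

\section{Parametric estimation}\label{sec:par}

Let $\{r_\theta:\theta\in\Theta\}\subset\R$ with $\Theta\subset\mathbb R^p$ and $r_{\theta_0}=r_0$. The arrival rate may be one of the coordinates of $\theta$. Write $\ell_n(\theta)=\ell_n(r_\theta)$, $\xi_\theta=\sqrt{r_\theta}$ and $\xi_0=\sqrt{r_0}$.

\begin{assumption}
We use the following conditions.
\begin{enumerate}
\item[(B1)] The point $\theta_0$ is interior to $\Theta$, and $r_{\theta_k}\Rightarrow r_0$ implies $\theta_k\to\theta_0$.
\item[(B2)] There is $g\in L^2(\mu)^p$ such that $\rho_t:=\xi_{\theta_0+t}-\xi_0-t^\top g$ satisfies $\mu(\rho_t^2)=o(|t|^2)$, and $\I:=4\mu(gg^\top)$ is non-singular.
\item[(B3)] {\rm(i)} $\mu(\sup_{|t|\leqslant\delta}\rho_t^2)=o(\delta^2)$ as $\delta\downarrow0$. {\rm(ii)} There are $F\in L^2(\mu)$ and $C<\infty$ such that, for each cube $Q$ in some neighbourhood of $\theta_0$, with side length $\delta$,
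\[
\sup_{\theta,\eta\in Q}|\xi_\theta-\xi_\eta|\leqslant\delta(F+b_Q)
\]
for a function $b_Q$ with $b_Q(0)=0$ and $\int_0^\infty b_Q^2\dd x\leqslant C$.
\end{enumerate}
\end{assumption}

Since $\xi_\theta\geqslant0$ and $\theta_0$ is interior, $g=0$ holds $\mu$-almost everywhere on $\{r_0=0\}$. We take $g=0$ on that whole set. Put
\[
Z_n(f):=M_n\big(f\xi_0^{-1}\one\{r_0>0\}\big),\qquad S_n:=2n^{-1/2}Z_n(g).
\]

We consider two estimators. The MLE $\hat\theta_n$ maximizes $\ell_n$ over $\Theta$ to within $1/n$. For the second, let $\tilde\theta_n$ do the same over the grid $\Theta\cap n^{-1/2}\mathbb Z^p$. Take the polynomial of degree at most two that agrees with $\ell_n$ at the points
\[
\tilde\theta_n,\qquad\tilde\theta_n+n^{-1/2}e_j,\qquad\tilde\theta_n+n^{-1/2}(e_j+e_k),\qquad1\leqslant j\leqslant k\leqslant p,
\]
where $e_j$ are the unit vectors. Let $\theta_n^*$ be its maximizer, and set $\theta_n^*=\tilde\theta_n$ if this is not well defined.

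\begin{theorem}\label{thm:par}
Assume \eqref{S}, {\rm(B1)} and {\rm(B2)}. Then $\hat\theta_n\to\theta_0$ almost surely, and the following hold.
\begin{enumerate}
\item[(a)] $S_n\darrow{\rm N}(0,\I)$, and for every bounded deterministic sequence $h_n$,
\begin{equation}\label{eq:LAN}
\ell_n(\theta_0+h_n/\sqrt n)-\ell_n(\theta_0)=h_n^\top S_n-\tfrac12h_n^\top\I h_n+o_\P(1).
\end{equation}
Moreover, $\sqrt n(\theta_n^*-\theta_0)=\I^{-1}S_n+o_\P(1)\darrow{\rm N}(0,\I^{-1})$.
\item[(b)] If also {\rm(B3)} holds, then $\sqrt n(\hat\theta_n-\theta_0)=\I^{-1}S_n+o_\P(1)\darrow{\rm N}(0,\I^{-1})$.
\item[(c)] For every $s$ and $G$ there is a one-parameter family satisfying \eqref{S}, {\rm(B1), (B2)} and {\rm(B3)(i)} for which $\P(\hat\theta_n>\theta_0)\to1$. So {\rm(B3)(ii)} cannot be dropped from {\rm(b)}.
\end{enumerate}
\end{theorem}

Expansion \eqref{eq:LAN} is local asymptotic normality. By the convolution theorem \cite[Ch.~8]{vdV}, no regular estimator has a smaller asymptotic covariance than $\I^{-1}$, even if $G$ is known and the $B_i$ are observed.

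\subsection{Discussion of assumptions}
\begin{enumerate}
\item Condition (B1) expresses identifiability. Its second part holds if $\Theta$ is compact and $\theta\mapsto r_\theta$ is one-to-one and continuous for $\Rightarrow$. Condition (B2) is differentiability in quadratic mean at the single point $\theta_0$. Condition (B3)(ii) is of a type familiar from empirical process theory \cite{And}.

\item Suppose that $\theta\mapsto\xi_\theta(x)$ is differentiable at $\theta_0$ for $\mu$-almost every $x$, and is Lipschitz near $\theta_0$ with a constant in $L^2(\mu)$. Then (B3) holds by dominated convergence, with $b_Q=0$. No continuity in $x$ is needed.

\item The previous item covers the setting of \cite[Thm.~2]{IRM}, when the condition on the Hessian there is given its customary locally uniform form. That is, the support is fixed and $\|\nabla^2r_\theta(x)\|\leqslant F_2(x)$ near $\theta_0$, with $\mu(F_2)<\infty$. Indeed, Taylor's formula and $r_\theta\geqslant0$ give $|\nabla r_\theta|^2\leqslant Cr_\theta(r_\theta+F_2)$ on a smaller neighbourhood. Hence $|\nabla\xi_\theta|^2\leqslant C(1+F_2)$.

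\item The term $b_Q$ allows singularities that move with the parameter. Let $\theta=(\lambda,a)$ with $a>0$, and let $\xi_\theta(x)=\sqrt\lambda\,\phi(x-a)$. Here $\phi=1$ on $(-\infty,0]$, and $\phi$ is absolutely continuous with $\phi'\in L^2(\mathbb R)$. If $a_Q$ is the $a$-coordinate of the centre of $Q$, then (B3)(ii) holds with $F$ constant and
\[
b_Q(x)=C\delta^{-1}\int_{-\delta}^\delta|\phi'(x-a_Q+u)|\dd u.
\]
Condition (B3)(i) follows from $m\leqslant1$ and the continuity of translations in $L^2$. An example is a shifted Gamma patience with shape parameter in $(\frac12,1)$. For this family even the first derivative of $H_\theta(x)$ in $\theta$ is unbounded.
\end{enumerate}

\subsection{Proofs}
We need one more lemma, a version of Ossiander's inequality \cite{Oss}.

\begin{lemma}\label{lem:chain}
Let $\mathscr F$ be a family of Borel functions containing $0$, with nested finite partitions $\mathscr P_0=\{\mathscr F\},\mathscr P_1,\ldots$ Let $\Delta_jf$ be a Borel function, depending only on the cell of $\mathscr P_j$ containing $f$, that bounds $|f'-f''|$ for all $f',f''$ in that cell. Suppose that $\Lambda_n((\Delta_jf)^2)\leqslant\sigma_j^2$ for all $j$ and $f$ on an event $\Omega$, where $\sigma_j>0$. Then
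\[
\E\Big[\sup_{f\in\mathscr F}|M_n(f)|;\Omega\Big]\leqslant C\sum_{j\geqslant0}\sigma_j\sqrt{\log(3|\mathscr P_{j+1}|)}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:par}]
By Theorem \ref{thm:cons} and (B1), $\sup\{|\theta-\theta_0|:r_\theta\in\mathscr C_n\}\to0$ almost surely. This gives the consistency of $\hat\theta_n$.

Choose $K<x^{**}$ such that $\int_{[0,K]}gg^\top\dd\mu$ is non-singular. By Lemma \ref{lem:erg}, eventually $\mu_n\geqslant n\mu/2$ on $[0,K]$. By (B2) there are therefore $c,\delta_0>0$ such that, almost surely for large $n$,
\begin{equation}\label{eq:curv}
d_n^2(r_{\theta_0+t})\geqslant cn|t|^2\quad\text{for all }|t|\leqslant\delta_0.
\end{equation}
With $y_i=(\xi_\theta/\xi_0)(W_i)-1$ and $\psi(y)=y-\log(1+y)\geqslant0$, we have the identity
\begin{equation}\label{eq:ident}
\ell_n(\theta)-\ell_n(\theta_0)=2Z_n(\xi_\theta-\xi_0)-d_n^2(r_\theta)-2\sum_{i\leqslant n}\psi(y_i).
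\end{equation}

\smallskip\noindent\emph{Local expansion.}
Let $\mathscr H_n$ be uniformly bounded deterministic subsets of $\mathbb R^p$. Suppose that $\bar\rho_n:=\sup_{h\in\mathscr H_n}|\rho_{h/\sqrt n}|$ satisfies $n\mu(\bar\rho_n^2)\to0$. On $(x^*,\infty)$ we have $\rho_t=\xi_{\theta_0+t}$, so $\bar\rho_n^2\in\mathscr M$. Lemma \ref{lem:erg}(c) gives $\mu_n(\bar\rho_n^2)=o_\P(1)$, and then (M2) gives $N_n(\bar\rho_n^2/r_0)=o_\P(1)$.

By Lemma \ref{lem:erg}(c), both $\mu_n(gg^\top)/n$ and $N_n(gg^\top/r_0)/n$ tend to $\I/4$. The second limit also implies $\max_{i\leqslant n}|g/\xi_0|(W_i)=o(\sqrt n)$. Thus, for $\theta=\theta_0+h/\sqrt n$ and uniformly in $h\in\mathscr H_n$, we have $\max_i|y_i|=o_\P(1)$, and both $d_n^2(r_\theta)$ and $\sum_iy_i^2$ equal $\frac14h^\top\I h+o_\P(1)$. Since $\psi(y)\sim y^2/2$ as $y\to0$, \eqref{eq:ident} yields, uniformly on $\mathscr H_n$,
\begin{equation}\label{eq:exp}
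\ell_n(\theta_0+h/\sqrt n)-\ell_n(\theta_0)=h^\top S_n-\tfrac12h^\top\I h+2Z_n(\rho_{h/\sqrt n})+o_\P(1).
\end{equation}

\smallskip\noindent\emph{Part (a).}
The limit of $S_n$ follows from (M3); the Lindeberg condition holds by Lemma \ref{lem:erg}(c). Take $\mathscr H_n=\{h_n\}$. Then $Z_n(\rho_{h_n/\sqrt n})=o_\P(1)$ by (M3) with $\Sigma=0$, which proves \eqref{eq:LAN}.

Applying \eqref{eq:LAN} at the grid point nearest to $\theta_0$ shows that $\ell_n(\tilde\theta_n)\geqslant\ell_n(\theta_0)-O_\P(1)$. Hence $\tilde\theta_n\to\theta_0$ in probability. By (M1) with $f=\log(\xi_\theta/\xi_0)$,
\[
\E\exp\big(\tfrac12(\ell_n(\theta)-\ell_n(\theta_0)+d_n^2(r_\theta))\big)\leqslant1.
\]
For a grid point $\theta=\theta_0+h/\sqrt n$ with $|\theta-\theta_0|\leqslant\delta_0$, the probability that \eqref{eq:curv} holds and $\ell_n(\theta)\geqslant\ell_n(\theta_0)-a$ is thus at most $e^{(a-c|h|^2)/2}$. Summing over the grid shows that $\sqrt n(\tilde\theta_n-\theta_0)$ is tight.

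A bounded set of local parameters $h$ contains boundedly many grid points, so \eqref{eq:LAN} holds at all of them simultaneously. As a polynomial in $h$, the interpolant therefore differs from $\ell_n(\theta_0)+h^\top S_n-\frac12h^\top\I h$ by $o_\P(1)$ in each coefficient. Its maximizer is $\I^{-1}S_n+o_\P(1)$.

\smallskip\noindent\emph{Part (b).}
Only levels with $r_0>0$ enter $Z_n$, so we may set $F=0$ on $(x^*,\infty)$. For large $C$, the event $\Omega_n=\{\mu_n(F^2+|g|^2)\leqslant Cn\}$ has probability tending to one. Also $\mu_n(b_Q^2)\leqslant Cn$, because $D_n\leqslant n$.

Apply Lemma \ref{lem:chain} to the functions $(\xi_{\theta_0+t}-\xi_0)/\xi_0$, $t\in[-\delta,\delta]^p$, partitioned according to the dyadic subcubes. By (B3)(ii) we can take $\sigma_j=C\delta\sqrt n\,2^{-j}$. For all small $\delta$ this gives
\[
\E\Big[\sup_{|t|\leqslant\delta}|Z_n(\xi_{\theta_0+t}-\xi_0)|;\Omega_n\Big]\leqslant C\delta\sqrt n.
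\]
Work on the event that $\Omega_n$ and \eqref{eq:curv} hold and that $|\hat\theta_n-\theta_0|\leqslant\delta_0$, with $\delta_0$ small. If $2^j\leqslant\sqrt n|\hat\theta_n-\theta_0|<2^{j+1}$, then by \eqref{eq:ident} the supremum above, with $\delta=2^{j+1}/\sqrt n$, is at least $(c4^j-1)/2$. For large $j$ this has probability at most $C2^{-j}$. So $\sqrt n(\hat\theta_n-\theta_0)$ is tight.

Now let $\mathscr H_n=[-R,R]^p$. By (B3)(i), \eqref{eq:exp} applies. Use Lemma \ref{lem:chain} for the functions $\rho_{h/\sqrt n}/\xi_0$ on the event $\Omega_n\cap\{\mu_n(\bar\rho_n^2)\leqslant\epsilon^2\}$, with $\sigma_j=\min\{2\epsilon,C_R2^{-j}\}$. The resulting bound tends to zero with $\epsilon$, so $\sup_h|Z_n(\rho_{h/\sqrt n})|=o_\P(1)$. Hence \eqref{eq:LAN} holds uniformly on bounded sets. Together with tightness, this proves (b).

\smallskip\noindent\emph{Part (c).}
Let $\theta=1+t$ with $|t|\leqslant t_0$, and let $\theta_0=1$. Take a smooth function $\chi\not\equiv0$ supported in $[1,2]$, and put $\omega(t)=\log^2t$. Define $\xi_\theta(x)=e^{-\theta x}$ for $t\leqslant0$, and
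\[
\xi_\theta(x)=e^{-\theta x}+t\,\epsilon(t)\chi(x)\cos(\omega(t)x)\qquad\text{for }t>0.
\]
The function $\epsilon\leqslant1$ is concave and non-decreasing with $\epsilon(0+)=0$, and is chosen below. For small $t_0$ each $\xi_\theta$ is positive and decreasing, because $t\omega(t)\to0$. Condition \eqref{S} holds since $r_0(\infty)=0$. Condition (B1) holds since $\xi_\theta(x)=e^{-\theta x}$ for $x>2$. Conditions (B2) and (B3)(i) hold with $g(x)=-xe^{-x}$, since $\sup_x|\rho_t(x)|=o(|t|)$.

The unperturbed family $e^{-\theta x}$ satisfies (B1)--(B3). By the proof of (b), $\sup_{t\leqslant0}\ell_n(\theta)-\ell_n(\theta_0)=O_\P(1)$. By that proof and \eqref{eq:exp}, uniformly in $h\in[1,2]$,
\[
\ell_n(\theta_0+h/\sqrt n)-\ell_n(\theta_0)=2h\,\epsilon(h/\sqrt n)\,\zeta_n(h)+O_\P(1),
\]
where $\zeta_n(h):=n^{-1/2}Z_n(\chi\cos(\omega(h/\sqrt n)\,\cdot))$ does not depend on $\epsilon$.

For distinct $h_1,\ldots,h_k$, the frequencies $\omega(h_j/\sqrt n)$ and their differences diverge. By Lemma \ref{lem:erg}(a), the Riemann--Lebesgue lemma and (M3), the $\zeta_n(h_j)$ converge jointly to independent ${\rm N}(0,\mu(\chi^2)/2)$ variables. As $k$ is arbitrary, $\sup_h\zeta_n(h)\to\infty$ in probability. Pick $1\leqslant c_n\uparrow\infty$ with $\P(\sup_h\zeta_n(h)\geqslant c_n)\to1$, and then pick $\epsilon$ with $\epsilon(n^{-1/2})\geqslant c_n^{-1/2}$. Then $\sup_{t>0}\ell_n(\theta)-\ell_n(\theta_0)\to\infty$ in probability, and so $\P(\hat\theta_n>\theta_0)\to1$.
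\end{proof}

In this example $|\partial_\theta\xi_\theta|=O(\log(1/t))$ as $t\downarrow0$, so (B3)(ii) fails by only a logarithmic factor.

\section{Nonparametric estimation}\label{sec:np}

For $x\geqslant0$ define
\begin{equation}\label{eq:np}
\hat r_n(x):=\inf_{a<x}\,\sup_{y\geqslant x}\frac{N_n(a,y]}{\mu_n(a,y]},\qquad\hat\lambda_n:=\hat r_n(0),
\end{equation}
where $0/0=0$. Negative values of $a$ are allowed, and then the interval contains the atom at zero. This is the slope of the least concave majorant of the origin and the points $(\mu_n[0,y],N_n[0,y])$, $y\geqslant0$. It can be computed by pooling adjacent violators. The estimator of $\P(Y\geqslant x)$ is $\hat r_n(x)/\hat\lambda_n$.

\begin{theorem}\label{thm:np}
Condition \eqref{S} is not assumed. If $I_n>0$, then $\hat r_n$ maximizes $\ell_n$ over $\R$. Furthermore:
\begin{enumerate}
\item[(a)] Almost surely on the event that $W_n$ does not tend to infinity, $\hat r_n\Rightarrow r_0$.
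\item[(b)] Suppose that $\P(W_n\to\infty)>0$, and let $r_1\in\R\setminus\{r_0\}$ agree with $r_0$ outside a bounded set. Then no estimator based on $(T_i,B_i)_{i\leqslant n}$ is consistent, even in probability, at both $r_0$ and $r_1$.
\end{enumerate}
\end{theorem}

Part (a) covers null-recurrent queues as well as stable ones. For the next result, let $\mathbb C$ be the maximizer of $\mathbb B(\tau)-\tau^2$, where $\mathbb B$ is a two-sided standard Brownian motion. Its law is Chernoff's distribution.

\begin{theorem}\label{thm:rate}
Assume \eqref{S}.
\begin{enumerate}
\item[(a)] For every $K<\infty$ we have $\int_0^K|\hat r_n-r_0|\dd x=O_\P(n^{-1/3})$. Also $\hat\lambda_n-\lambda_0=O(\sqrt{\log n/n})$ almost surely.
\item[(b)] Let $x>0$ be a continuity point of $m$ at which $r_0(x)>0$ and $r_0$ has a derivative $r_0'(x)<0$. Then
\[
n^{1/3}\big(\hat r_n(x)-r_0(x)\big)\darrow\Big(\frac{4\,r_0(x)\,|r_0'(x)|}{m(x)}\Big)^{1/3}\mathbb C.
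\]
\item[(c)] If $r_0(x)<\lambda_0$ for all $x>0$, then $\sqrt n(\hat\lambda_n-\lambda_0)\darrow{\rm N}(0,\lambda_0/\mu\{0\})$.
\end{enumerate}
\end{theorem}

By the bound on $\hat\lambda_n$, the $n^{-1/3}$ statements carry over to $\hat r_n/\hat\lambda_n$, with the limit in (b) divided by $\lambda_0$. The rate is optimal, even locally and with $\lambda$ and $G$ known.

\begin{theorem}\label{thm:lower}
Let $0<a<b$ and $\gamma>0$. Suppose that $r_0(b)>0$ and that $r_0(x)-r_0(y)\geqslant\gamma(y-x)$ for $a\leqslant x\leqslant y\leqslant b$. There is $c>0$ such that, for every $n$ and every estimator $\tilde r_n$ based on $(T_i,B_i)_{i\leqslant n}$,
\[
\sup_r\P_r\Big(\int_a^b|\tilde r_n-r|\dd x\geqslant cn^{-1/3}\Big)\geqslant\frac18.
\]
The supremum is over those $r\in\R$ that equal $r_0$ outside $[a,b]$ and satisfy $\sup|r-r_0|\leqslant n^{-1/3}$.
\end{theorem}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:np}]
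For $u>0$ let $\Phi_u(y)=N_n(-\infty,y]-u\,\mu_n(-\infty,y]$. This function increases only by jumps at the $W_i$. Let $\hat a_n(u)$ be its smallest maximizer in $\{-1,W_1,\ldots,W_n\}$. Both sides of the equivalence
\begin{equation}\label{eq:switch}
\hat r_n(x)>u\iff\hat a_n(u)\geqslant x
\end{equation}
say that $\sup_{y\geqslant x}\Phi_u(y)>\sup_{a<x}\Phi_u(a)$. Hence $\{\hat r_n>u\}=[0,\hat a_n(u)]$, and $\hat r_n\in\R$ if $I_n>0$. For $r\in\R$,
\[
\ell_n(r)=\int_0^\infty\big(N_n\{r>u\}-u\,\mu_n\{r>u\}-n\one\{u<1\}\big)\frac{\dd u}u.
\]
Each set $\{r>u\}$ is an initial interval, so $\hat r_n$ maximizes the integrand for every $u$.

By \eqref{eq:np} and the monotonicity of $r_0$, for $a<x\leqslant y$ and provided the denominators are positive,
\begin{equation}\label{eq:sand}
r_0(y)-\sup_{a'<x}\frac{|M_n(a',y]|}{\mu_n(a',y]}\leqslant\hat r_n(x)\leqslant r_0(a\vee0)+\sup_{y'\geqslant x}\frac{|M_n(a,y']|}{\mu_n(a,y']}.
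\end{equation}

(a) Under \eqref{S} this follows from Theorem \ref{thm:cons}. Otherwise $r_0>0$ everywhere. Let $J_0$ be $\{0\}$ or a bounded interval of positive length. By \eqref{eq:sand} it suffices to show that $|M_n(J)|/\mu_n(J)\to0$, uniformly over right-closed intervals $J\supset J_0$.

On the event considered there is an integer $K\geqslant\sup J_0$ with $N_n[0,K]\to\infty$. By Lemma \ref{lem:sweep}, $N_n[0,K]=O(\mu_n(J_0))$, and in particular $\mu_n(J_0)\to\infty$. We may assume that $y:=K\vee\max J$ is at most $K\vee U_n^*$. Put $k=N_n[0,y]+2$.

If $y>K$, then $V$ reaches $[y,\infty)$ before $T_n$, and all customers who joined up to that moment have $W_i<y$. Hence $y\leqslant U_0+B_1+\cdots+B_k=O(k)$. In either case $L_n(y)=O(\log k)$. Lemma \ref{lem:int} gives $N_n(J)\leqslant2\lambda_0\mu_n(J)+O(\log k)$. Since $k\leqslant N_n[0,K]+N_n(J)+2$, we conclude that $k=O(\mu_n(J))$. Using Lemma \ref{lem:int} once more,
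\[
|M_n(J)|/\mu_n(J)=O\big(\sqrt{\log\mu_n(J)/\mu_n(J)}\big)\to0
\]
uniformly in $J$.

(b) Here \eqref{S} fails, so $r_0$ and $r_1$ are bounded away from zero. On $\{W_n\to\infty\}$ the process $V$ eventually leaves every bounded set for good. The likelihood ratio $\exp(\ell_n(r_1)-\ell_n(r_0))$ is then eventually constant and positive. Its almost sure limit is the density of the absolutely continuous part of $\P_{r_1}$ with respect to $\P_{r_0}$ on the infinite record. So these two laws are not mutually singular. An estimator consistent under both would, along a subsequence, converge almost surely to different limits under the two laws, which would make them singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By Lemmas \ref{lem:int} and \ref{lem:erg}, if $J_0$ is an interval with $\mu(J_0)>0$, then almost surely
\begin{equation}\label{eq:ratio}
\sup_{J\supset J_0}|M_n(J)|/\mu_n(J)=O\big(\sqrt{\log n/n}\big).
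\end{equation}
With $J_0=\{0\}$, this and \eqref{eq:sand} give the bound on $\hat\lambda_n$.

(a) Both $\hat r_n$ and $r_0$ vanish beyond $x^*$, so we may assume that $0<K<K'<x^{**}$. Let $t=n^{-1/3}$. Let $\Omega_n$ be the event that $D_n\geqslant cn$ on $(0,K']$, and that $|M_n(J)|\leqslant t\mu_n(J)$ for $J=\{0\}$ and for all intervals $J\supset(K,K']$. For small $c$ we have $\P(\Omega_n)\to1$. For $x\in(t,K]$ put
\[
\beta_n(x):=t+\sum_{j\geqslant0}\frac{\sup_J|M_n(J)|}{cn2^jt},
\]
where the $j$th supremum is over intervals $J\subset(0,\infty)\cap[x-2^{j+1}t,x+2^{j+1}t]$. By Lemma \ref{lem:four}, for large $n$,
\[
\E\beta_n(x)\leqslant t+C\sum_{j\geqslant0}(n2^jt)^{-1/2}\leqslant Ct.
\]
Use \eqref{eq:sand} with $a=x-t$ and $y=x+t$. Each interval occurring there contains $x$ and has length at least $t$. It lies in $(0,K']$, or it is the union of such an interval with $\{0\}$, or it contains $(K,K']$. In all three cases $|M_n(J)|/\mu_n(J)\leqslant\beta_n(x)$ on $\Omega_n$. So on $\Omega_n$,
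\begin{equation}\label{eq:point}
r_0(x+t)-\beta_n(x)\leqslant\hat r_n(x)\leqslant r_0(x-t)+\beta_n(x).
\end{equation}
Now integrate over $x$. We have $\int_t^K(r_0(x-t)-r_0(x+t))\dd x\leqslant2\lambda_0t$, and $[0,t]$ contributes at most $t(\hat\lambda_n+\lambda_0)$.

(b) Take $K\in(x,x^{**})$. Fix $z\in\mathbb R$, and let $u_n=r_0(x)+zt$ and $\hat\tau_n=(\hat a_n(u_n)-x)/t$. By \eqref{eq:switch}, $\hat r_n(x)>u_n$ if and only if $\hat\tau_n\geqslant0$.

The sequence $\hat\tau_n$ is tight. Indeed, for fixed large $\tau$, the inequality $\hat\tau_n\geqslant\tau$ means that $\hat r_n(x+\tau t)>u_n$. On $\Omega_n$, by \eqref{eq:point}, this forces
\[
\beta_n(x+\tau t)\geqslant t\big(z+(\tau-1)|r_0'(x)|+o(1)\big),
\]
which has probability $O(1/\tau)$. The event $\hat\tau_n<-\tau$ is treated in the same way.

The variable $\hat\tau_n$ maximizes $t(\Phi_{u_n}(x+\tau t)-\Phi_{u_n}(x))$ over $\tau$. On bounded sets of $\tau$ and for large $n$ this equals, with oriented intervals,
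\[
t\,M_n(x,x+\tau t]+t\int_x^{x+\tau t}(r_0(y)-u_n)D_n(y)\dd y.
\]
By Lemma \ref{lem:erg}(a), the second term tends to $-m(x)(|r_0'(x)|\tau^2/2+z\tau)$ locally uniformly. By (M3), the finite-dimensional distributions of the first term converge to those of $\sqrt{r_0(x)m(x)}\,\mathbb B(\tau)$. By Lemma \ref{lem:four}, its oscillation over a $\tau$-interval of length $\epsilon$ exceeds $\eta$ with probability at most $C\epsilon^2/\eta^4$ for large $n$. So it converges in distribution, uniformly on compact sets.

The limit process is continuous and has a unique maximizer \cite[Lemma 2.6]{KP}. Tight maximizers then converge in distribution to that maximizer \cite[Thm.~3.2.2]{VW}. By Brownian scaling,
\[
\hat\tau_n\darrow\Big(\frac{4r_0(x)}{m(x)r_0'(x)^2}\Big)^{1/3}\mathbb C-\frac z{|r_0'(x)|}.
\]
Since $\mathbb C$ has a continuous distribution, (b) follows.

(c) We have $\hat\lambda_n=\sup_{y\geqslant0}N_n[0,y]/\mu_n[0,y]$. The ratio at $y=0$ is $\lambda_0+M_n\{0\}/I_n$, which has the stated limit law by (M3). Fix $\epsilon\in(0,x^{**})$. By \eqref{eq:ratio}, the ratios with $y>\epsilon$ are at most
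\[
\lambda_0-(\lambda_0-r_0(\epsilon/2))\,\mu_n(\epsilon/2,\epsilon]/T_n+o(1),
\]
which stays below $\lambda_0$ by a fixed amount. For $y\leqslant\epsilon$ we have $I_n\leqslant\mu_n[0,y]\leqslant I_n+n\epsilon$. Hence, with probability tending to one,
\[
0\leqslant\hat\lambda_n-\lambda_0-\frac{M_n\{0\}}{I_n}\leqslant\frac{\sup_{y\leqslant\epsilon}|M_n(0,y]|}{I_n}+\frac{n\epsilon|M_n\{0\}|}{I_n^2}.
\]
Multiply by $\sqrt n$, apply Lemma \ref{lem:four}, and let $\epsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We use Assouad's method. Split $[a,b]$ into $k=\lceil n^{1/3}\rceil$ cells of width $w$. Let $\phi_j$ be the tent function on the $j$th cell with slopes $\pm\kappa$, where $\kappa\leqslant\gamma$ is a small constant. The functions $r_\omega=r_0+\sum_j\omega_j\phi_j$, $\omega\in\{0,1\}^k$, all belong to the set in the theorem.

If $\omega$ and $\omega'$ differ in one coordinate, then, because $D_n\leqslant n$, the Kullback--Leibler divergence between the two laws is
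\[
\E_{r_\omega}\,\mu_n\Big(r_\omega\log\frac{r_\omega}{r_{\omega'}}-r_\omega+r_{\omega'}\Big)\leqslant\frac{n\kappa^2w^3}{r_0(b)}\leqslant\frac12.
\]
By Pinsker's inequality their total variation distance is at most $\frac12$. Let $r_{\tilde\omega}$ be closest to $\tilde r_n$ in $L^1[a,b]$. Averaged over $\omega$, each coordinate of $\tilde\omega$ is wrong with probability at least $\frac14$. So for some $\omega$, with probability at least $\frac18$, at least $k/8$ coordinates are wrong. In that case
\[
\int_a^b|\tilde r_n-r_\omega|\dd x\geqslant\frac12\int_a^b|r_{\tilde\omega}-r_\omega|\dd x\geqslant\frac{k\kappa w^2}{64}\geqslant cn^{-1/3}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:conc}

The arrival rate and the patience distribution can be learned from the joining customers without any modelling assumption on patience, provided that the waiting times do not drift to infinity. In a stable queue the price of not assuming a regular parametric form is the rate $n^{-1/3}$ instead of $n^{-1/2}$.

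Some questions remain. The logarithm in Theorem \ref{thm:cons} is absent from Theorem \ref{thm:rate}, but we do not know whether it can be removed, in probability, for the MLE over an arbitrary family. Our limit distributions require \eqref{S}, and the null-recurrent case would call for a random normalization. Finally, we have assumed a constant arrival rate and exact delay information. A nonparametric theory for the periodic arrivals and general announcements of \cite{BMR} would be a natural next step.

\section*{Appendix: Proofs}

\begin{proof}[Proof of Lemma \ref{lem:sweep}]
Choose $0<b\leqslant b'$ with $\P(b\leqslant B\leqslant b')>0$, and let $\nu=s\lceil K/b+1\rceil$. Among the joining customers with $W_i\leqslant K$, start a trial at every $(\nu+1)$th one. Call the trial a success if all of the following occur:
\begin{itemize}
\item[$\circ$] this customer and the next $\nu$ potential customers have service requirements in $[b,b']$;
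\item[$\circ$] those $\nu$ customers have patience at least $K$ and all arrive within $b/2$ time units;
\item[$\circ$] no potential customer arrives in the $K+(\nu+1)b'+1$ time units after them.
\end{itemize}
Given the past, each trial succeeds with the same positive probability, and its outcome is known when the next trial starts.

In a successful trial $V$ exceeds $K$. Otherwise all $\nu$ customers would join and raise $t+V(t)$ by at least $K+b$ within time $b/2$, which is a contradiction. Afterwards $V$ decreases from at most $K+(\nu+1)b'$ to $0$, and stays there for at least one time unit. So each success adds at least $1$ to $I_n$ and to $D_n(x)$, for every $x\in(0,K]$. The strong law of large numbers completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:int}]
For $k,j\in\mathbb N$, partition $[0,j/\lambda_0]$ into the cell $\{0\}$ and $kj$ half-open cells of length $1/(k\lambda_0)$. There are at most $(kj+1)^2$ unions $J'$ of consecutive cells. Apply (M1) with $f=\pm\one_{J'}/q$, $q\in\mathbb N$, together with the maximal inequality and a union bound. With probability at least $1-\delta$, for all $n,k,j,q$ and $J'$,
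\begin{equation}\label{eq:grid}
|M_n(J')|\leqslant\Lambda_n(J')/q+q\log\big(C(kj)^4q^2/\delta\big).
\end{equation}

Given $n$ and $y$, take $k=N_n[0,y]+4$ and $j=\lfloor\lambda_0y\rfloor+1$, and write $L=L_n(y)$. The logarithm in \eqref{eq:grid} is then at most $CL+2\log q$.

Let $Q\neq\{0\}$ be a cell meeting $[0,y]$. On $Q$ we have $D_n\leqslant k+N_n(Q)$, so $\Lambda_n(Q)\leqslant1+N_n(Q)/4$. By \eqref{eq:grid} with $q=1$, $N_n(Q)\leqslant2\Lambda_n(Q)+CL$. Together these give $N_n(Q)+\Lambda_n(Q)\leqslant CL$.

An interval $J\subset[0,y]$ consists of a possibly empty union $J'$ of cells and parts of at most two such cells $Q$. Hence $|M_n(J)|\leqslant|M_n(J')|+CL$. Since $N_n(J')\leqslant k$, the choice $q=2$ in \eqref{eq:grid} gives $\Lambda_n(J')\leqslant2k+CL$. Thus $q=1+\lfloor\sqrt{\Lambda_n(J')/L}\rfloor$ satisfies $\log q\leqslant CL$. Inserting this $q$ in \eqref{eq:grid} proves the lemma.
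\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:four}]
Bisect $J_0$ repeatedly, stopping at the level $j_1$ with $a2^{-j_1}\in[\frac12,1)$. A dyadic interval $Q$ of level $j\leqslant j_1$ has $\Lambda_n(Q)\leqslant a2^{-j}$. By (M1) with $f=\pm(2a2^{-j})^{-1/2}\one_Q$, we get $\|M_n(Q)\|_4\leqslant C(a2^{-j})^{1/2}$. The maximum of $|M_n(Q)|$ over level $j$ therefore has $L^4$ norm at most $C\sqrt a\,2^{-j/4}$.

Any interval $J\subset J_0$ is a disjoint union of at most two dyadic intervals of each level and at most two parts of intervals $Q$ of level $j_1$. On such a part, $|M_n|\leqslant|M_n(Q)|+2$. Summing over the levels gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:erg}]
\emph{Regeneration.} Assign each joining customer to a server with the least work. Let $R\in[0,\infty)^s$ be the vector of workloads, so that $V=\min_jR_j$, and let $|R|$ be its Euclidean norm. By \eqref{S} there is $x_0$ with $\kappa:=r_0(x_0)\E B/s<1$. Then
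\[
r_0(V)\,V\,\E B\leqslant\kappa\sum_jR_j+\lambda_0x_0\E B.
\]
Between arrivals, $|R|$ decreases at rate $\sum_jR_j/|R|\geqslant1$. An arrival increases it by at most $BV/|R|+\min\{B,B^2/(2|R|)\}$, and never by more than $B$. So the drift of $|R|$ is at most $\lambda_0\E B$ everywhere, and at most $-(1-\kappa)+o(1)$ as $|R|\to\infty$.

For $R\neq0$, the drift of $-\exp(-2\lambda_0\max_jR_j)$ is at most $-\lambda_0\exp(-2\lambda_0\max_jR_j)$. For large $A$, the function $|R|-A\exp(-2\lambda_0\max_jR_j)$ thus has drift at most $-(1-\kappa)/2$ on $\{R\neq0\}$. It is bounded below, so by Dynkin's formula the mean time to empty is at most $C(|R|+1)$.

The arrivals to an empty system therefore split the path into an almost surely finite initial stretch and i.i.d.\ cycles of finite mean length. The mean number $\bar n$ of customers joining in a cycle is finite as well. Let $\mu$ be the mean occupation measure of $V$ in a cycle, divided by $\bar n$. Then $\mu\{0\}>0$, and $\bar n\,m(x)$ is the mean number of downcrossings of $x$ in a cycle. The mean counting measure of the waiting times in a cycle is $\bar n\,r_0\mu$.

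(a) The first two limits follow from the strong law for cycles. By the same law, the empirical distributions of $(U_{i-1})_{i\leqslant n}$ and of $(W_i)_{i\leqslant n}$ converge on each open or closed half-line. As in the Glivenko--Cantelli theorem, they then converge uniformly over half-lines. It remains to note that
\[
D_n(x)=\#\{i\leqslant n:U_{i-1}\geqslant x\}-\#\{i\leqslant n:W_i\geqslant x\}.
\]
This also shows that $m\leqslant1$ and that $m$ has bounded variation.

(b) Let $x^{**}$ be the essential supremum of the maximum of $V$ over a cycle. A cycle whose maximum exceeds $K$ downcrosses every level in $(0,K]$. So $\inf_{(0,K]}m>0$ for $K<x^{**}$. The proof of Lemma \ref{lem:sweep} shows that $x^{**}>K$ whenever $r_0(K)>0$. This settles the cases $x^*=0$ and $x^*=\infty$.

Otherwise, with $b$ as in that proof, choose $K<x^*$ and $\gamma>0$ such that $K-s\gamma>0$ and $K-s\gamma+b/s>x^*$. Once $V$ has exceeded $K$, with positive probability the next $s$ joining customers have service requirements at least $b$, and the $j$th of them finds a waiting time above $K-j\gamma$. As $V$ stays positive meanwhile, their $s$ jumps add up to at least $b$. One of the jumps takes $V$ above $K-s\gamma+b/s$, and so $x^{**}>x^*$.

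The inequality for $f\in\mathscr M$ is now clear if $K<x^{**}$. For larger $K$, fix $K'\in(x^*,x^{**})$ and note that $f(x)\leqslant(K'-x^*)^{-1}\int_{x^*}^{K'}f$ for $x\geqslant K'$. The version with $\mu_n/n$ follows from (a) in the same way.

(c) The occupation measure of the initial stretch has bounded support and is at most a random multiple of $\delta_0+\mathrm dx$. By (b), its integral of any $f\in\mathscr M$ is at most a fixed random multiple of $\mu(f)$. The two limits then follow from the strong law for cycles. For the last claim, at most $n$ cycles begin before $T_n$, and the first $n$ cycles contribute $n\bar n\,\mu(f_n)$ in expectation.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
We may assume that the sum is finite and that $\Delta_jf$ is non-increasing in $j$. Put $a_j=\sqrt{\log(3|\mathscr P_{j+1}|)}$ and $b_j=\sigma_j/a_j$. Consider at most $|\mathscr P_{j+1}|$ functions $\phi$ with $|\phi|\leqslant b_j$ and with $\Lambda_n(\phi^2)\leqslant\sigma_j^2$ on $\Omega$. By (M1), $\E[e^{\pm M_n(\phi)/b_j};\Omega]\leqslant e^{a_j^2}$. Jensen's inequality then gives
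\begin{equation}\label{eq:max}
\E\big[\max_\phi|M_n(\phi)|;\Omega\big]\leqslant2\sigma_ja_j.
\end{equation}

Let $\pi_jf$ be a fixed element of the cell of $f$ in $\mathscr P_j$, with $\pi_0f=0$. Fix $k\geqslant1$. Let $\tau(x)$ be the first $j$ with $\Delta_jf(x)>b_j$, truncated at $k$. Then
\[
f=\sum_{j=1}^k(\pi_jf-\pi_{j-1}f)\one\{\tau\geqslant j\}+\sum_{j=0}^k(f-\pi_jf)\one\{\tau=j\}.
\]
The $j$th term of the first sum ranges over at most $|\mathscr P_j|$ functions and is bounded by $b_{j-1}$. By \eqref{eq:max} it contributes at most $2\sigma_{j-1}a_{j-1}$.

For the $j$th term of the second sum, put $\phi_j=\Delta_jf\,\one\{\tau=j\}$. This function depends only on the cell of $f$ in $\mathscr P_j$. The absolute value of $M_n$ at that term is at most
\[
N_n(\phi_j)+\Lambda_n(\phi_j)=M_n(\phi_j)+2\Lambda_n(\phi_j).
\]
For $j\geqslant1$ we have $\phi_j\leqslant b_{j-1}$, so \eqref{eq:max} bounds the contribution of $M_n(\phi_j)$ by $2\sigma_{j-1}a_{j-1}$. For $j<k$ we have $\Lambda_n(\phi_j)\leqslant\sigma_j^2/b_j=\sigma_ja_j$ on $\Omega$. There is only one function $\phi_0$, and (M2) gives $\E[N_n(\phi_0);\Omega]\leqslant\sigma_0a_0$. Finally, on $\Omega$ we have $\Lambda_n(\phi_k)\leqslant\sigma_k\Lambda_n(1)^{1/2}$, whose mean is at most $\sigma_k\sqrt n$. Add these bounds and let $k\to\infty$.
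\end{proof}

\end{document}
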